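# The GCD rule for chaotic networks without a synchronized solution: a sharp cube-root law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaotic units coupled with heterogeneous delays generally have no synchronized solution. Simulations nevertheless show strong correlations, organized by the greatest common divisor (GCD) of the loop lengths. We prove this rule and find its worst-case accuracy. For Bernoulli maps of slope $1+\delta$ on any strongly connected network, the cross correlation within a sublattice obeys $1-C\le K\delta^{1/3}$, on every orbit and for every delay. The same bound holds for a large class of sawtooth maps. Periodic orbits show that the exponent $1/3$ is optimal and that the bound fails between different sublattices. For random histories, different sublattices become independent at long delays.

## I. Introduction

Networks of chaotic units can synchronize at zero lag even when signals take a long time to travel between them. Kanter, Zigzag, Englert, Geissler and Kinzel [1] reported that, for weak chaos, the pattern is fixed by the GCD $m$ of the loop lengths: the network splits into $m$ sublattices. They derived this for Bernoulli maps with one long delay. For heterogeneous delays, they observed in simulations that correlations approach one as the chaos weakens. The rule has also been found in neural circuits [2] and laser networks [3].

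Later analytical work concerns the stability of a synchronized solution. It covers a single long delay [4,5] and several delays with commuting coupling matrices [6,7]. Time-shift transformations explain why only the delay sums around loops matter [8]. A generic heterogeneous network, however, has no synchronized solution about which to linearize. Jiménez Martín et al. [7] studied such a network numerically, compared it with noisy linear systems, and left a rigorous explanation of the GCD rule open.

Here we prove the rule for these networks, for the full nonlinear dynamics of sawtooth maps. The mean-square mismatch within a sublattice is at most of the order of the rate at which the units drop. The variance of the signal exceeds that rate by a factor of at least order $\delta^{-1/3}$. The ratio gives a cube-root law, which we show to be sharp. We use the space-time representation of delay systems [9] and their long-delay mode structure [4,10].

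## II. GCD-sublattices

Consider a finite, strongly connected directed multigraph. An edge $e:j\to i$ has weight $g_e>0$ and delay $k_e\tau$, where $k_e$ and $\tau$ are positive integers. The weights entering each node sum to one. With $\beta=1-\epsilon$, the dynamics is

$$x^i_t=\beta f(x^i_{t-1})+\epsilon\sum_{e:j\to i}g_e\,f(x^j_{t-k_e\tau}).\tag{1}$$

The coupling $\epsilon$ lies in a fixed compact interval $I\subset(0,1)$ of positive length.

We call $f:[0,1)\to[0,1)$ a *sawtooth map* if every $x$ satisfies

$$0\le f(x)-x\le\delta\qquad\text{or}\qquad f(x)-x\le -J,$$

where $J>0$ is fixed. The second case is a *drop*. No smoothness is assumed. The Bernoulli map $ax \bmod 1$ with $a=1+\delta\le 3/2$ is an example, with $J=1/2$.

Let $m$ be the GCD of the sums of $k_e$ around directed loops. Let $p_i$ be the length modulo $m$ of any directed path from a fixed root to $i$. This is well defined, and $k_e\equiv p_i-p_j$ on each edge $j\to i$. The sublattices are the level sets of $p$. An integer $\nu$ is an *allowed lag* for $(i,j)$ if $\nu\equiv p_i-p_j \pmod m$. In particular, zero lag is allowed exactly within a sublattice.

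Brackets $\langle\cdot\rangle$ denote long-time averages, taken along any sequence of windows $[0,T_k)$ on which they converge. Such sequences exist by a diagonal argument. Let $\Sigma_i^2$ be the variance of $x^i$, and let $C_{ij}(\ell)$ be the correlation coefficient of $x^i_t$ and $x^j_{t-\ell}$. Positive constants $c,K$ may depend on the network, $I$, $J$ and $\nu$, but never on $\tau$, $\delta$ or the orbit.

**Theorem 1.** *Let $f$ be a sawtooth map and let $\nu$ be allowed for $(i,j)$. For every $\tau$, every integer $\sigma$ and every orbit with $\Sigma_i,\Sigma_j>0$,*

$$1-C_{ij}(\nu\tau+\sigma)\le K(1+|\sigma|)^2\,\delta^{1/3}.$$

The case $\nu=\sigma=0$ is the GCD rule. Taking $\sigma=-\nu\tau$ shows that at fixed $\tau$ all nodes become correlated as $\delta\to0$, whatever the GCD. A converse therefore requires long delays.

Put $G(w)_{ij}=\sum_{e:j\to i}g_ew^{k_e}$, and let $\psi(\eta)$ be the right Perron vector of $G(e^{-\eta})$. An allowed lag is *degenerate* if $\psi_i(\eta)=e^{-\nu\eta}\psi_j(\eta)$ for all $\eta>0$.

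**Theorem 2.** *Fix $i,j,\nu$. For every sufficiently large $\tau$ there are $\epsilon\in I$, a slope $a=1+\delta$ with $\delta\asymp\tau^{-3}$, and a periodic orbit of the Bernoulli network such that:*

*(a) $1-C_{ij}(\nu\tau)\ge c\,\delta^{1/3}$ if $\nu$ is allowed and not degenerate;*

*(b) $1-C_{ij}(\nu\tau)\ge c$ if $\nu$ is not allowed.*

The two theorems determine the worst case. Taking the supremum over slopes $1<a\le1+\delta$, couplings in $I$, delays and orbits, we obtain as $\delta\to0$

$$\sup\,[1-C_{ij}(\nu\tau)]\asymp\begin{cases}\delta^{1/3},&\nu\text{ allowed and not degenerate},\\ 1,&\nu\text{ not allowed}.\end{cases}$$

A nonzero allowed lag is never degenerate when $i=j$. For $m=1$, zero lag is degenerate for all pairs exactly when $\psi$ is proportional to $(1,\dots,1)$. This means that all nodes receive the same total weight at each delay, which is the usual condition for a synchronized solution. Every other network with $m=1$ has a pair whose zero-lag correlation obeys the sharp cube-root law.

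There is also a converse for typical histories.

**Theorem 3.** *Let $f$ be a Bernoulli map with $1<a<2$ and $a\beta<1$, and let the history values be independent and uniform on $[0,1)$. Fix a lag $\nu$ that is not allowed, an integer $n\ge\max(0,\nu)$ and $0<\alpha<1$. Put $t=n\tau+\lfloor\alpha\tau\rfloor$. As $\tau\to\infty$, the variables $x^i_t$ and $x^j_{t-\nu\tau}$ are asymptotically independent, and their correlation over histories tends to zero.*

## III. Mixing and fluctuations

We prove Theorem 1. Since $1-C\le2$, we may assume that $\delta$ is small.

Write (1) as $x=Py$, where $y=f(x)=x+\xi$ and

$$(PA)^i_t=\beta A^i_{t-1}+\epsilon\sum_{e:j\to i}g_eA^j_{t-k_e\tau}.$$

Let $\pi$ be the stationary distribution of the stochastic matrix $G(1)$. Put $E[A]=\sum_i\pi_i\langle A^i\rangle$ and $\|A\|^2=E[A^2]$. Then $E[PA]=E[A]$ and $\|PA\|\le\|A\|$.

It follows that $E[\xi]=0$, so the rises $\xi_+$ and the drops $\xi_-$ balance:

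$$\rho:=E[\xi_+]=E[\xi_-],\qquad \|\xi_+\|^2\le\delta\rho,\qquad\|\xi\|^2\le2\rho.\tag{2}$$

**The mismatch.** Each $x^i_t$ is the weighted mean of its inputs, so

$$\beta(x^i_t-y^i_{t-1})^2+\epsilon\sum_{e:j\to i}g_e(x^i_t-y^j_{t-k_e\tau})^2=(Py^2)^i_t-(x^i_t)^2 .$$

The average of the right side is $E[\xi(x+y)]\le2\rho$. Together with (2), this gives

$$\langle(x^i_t-x^i_{t-1})^2\rangle\le K\rho,\qquad\langle(x^i_t-x^j_{t-k_e\tau})^2\rangle\le K\rho$$

at every node and on every edge.

Now allow walks to cross edges in either direction, counting $-k_e$ for a backward crossing. The signed lengths of closed walks form the group $m\mathbb Z$. Hence a walk of signed length $\nu$ from $j$ to $i$ exists exactly when $\nu$ is allowed. The triangle inequality along such a walk yields

$$\langle(x^i_t-x^j_{t-\nu\tau-\sigma})^2\rangle\le K(1+|\sigma|)^2\rho.\tag{3}$$

This does not yet control $C$, because the signal itself may have a small amplitude.

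**The variance.** Put $\Sigma=\|x-E[x]\|$ and $S_r=\sum_{q=1}^rP^q$. Iterating $x=P(x+\xi)$ gives $x-P^rx=S_r\xi$. Therefore

$$\|S_r\xi_-\|\le2\Sigma+r\sqrt{\delta\rho}.\tag{4}$$

To bound the left side from below, consider a random walker with two counters $n$ and $\sigma$. At node $i$ it stays with probability $\beta$ and adds one to $\sigma$. With probability $\epsilon g_e$ it moves backwards along $e:j\to i$ and adds $k_e$ to $n$. Let $H_r(i;j,n,\sigma)$ be its expected number of visits to $(j,n,\sigma)$ in steps $1,\dots,r$, starting from $(i,0,0)$. Then

$$(S_r\xi_-)^i_t=\sum_{j,n,\sigma}H_r(i;j,n,\sigma)\,(\xi_-)^j_{t-n\tau-\sigma}.$$

All terms are nonnegative, so we may discard the cross terms in the square. Since $\xi_-^2\ge J\xi_-$,

$$\|S_r\xi_-\|^2\ge J\sum_j\langle\xi_-^j\rangle\sum_{i,n,\sigma}\pi_iH_r(i;j,n,\sigma)^2.\tag{5}$$

Start the walker from $\pi$, so that it is at $j$ with probability $\pi_j$ at every step. Define

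$$\bar k=\sum_{e:j\to i}\pi_ig_ek_e,\qquad v=\frac{\beta}{\epsilon\bar k},$$

where the sum runs over all edges. Then $\sigma-vn$ is a mean-zero additive functional of a finite irreducible Markov chain. Its variance after $q$ steps is thus at most $Kq$.

By Chebyshev's inequality, there is a box $0\le n\le k_{\max}r$, $|\sigma-vn|\le K\sqrt r$ that contains the walker at each step $q\le r$ with probability at least $1-\frac12\min_j\pi_j$. The sum of $\pi_iH_r$ over $i$ and over this box is at least $r\pi_j/2$. The box has at most $Kr^{3/2}$ points, so by the Cauchy–Schwarz inequality the inner sum in (5) is at least $c\sqrt r$.

Equations (4) and (5) now give

$$2\Sigma\ge\sqrt\rho\,\bigl(c\,r^{1/4}-r\sqrt\delta\bigr).$$

Choosing $r$ to be a small multiple of $\delta^{-2/3}$ gives $\Sigma^2\ge c\rho\,\delta^{-1/3}$. By (3), each node is within $K\sqrt\rho$, in root mean square, of a time shift of node $i$. Thus $\Sigma\le\Sigma_i+K\sqrt\rho$, and for small $\delta$

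$$\Sigma_i^2\ge c\,\rho\,\delta^{-1/3}\quad\text{for every } i.\tag{6}$$

Finally, $2\Sigma_i\Sigma_j(1-C_{ij})$ is at most the left side of (3). If $\rho>0$, division by (6) proves the theorem. If $\rho=0$, then $C_{ij}=1$. ∎

*Remark.* For Bernoulli maps with $\tau\ge2$ and small $\delta$, the variances are positive for almost every history. Indeed,

$$U_t=\sum_i\pi_i\Bigl[\beta y^i_{t-1}+\epsilon\sum_{e:j\to i}g_e\sum_{q=1}^{k_e\tau}y^j_{t-q}\Bigr]$$

satisfies $U_{t+1}-U_t=\sum_i\pi_i\xi^i_t$, so it can decrease only at a drop. A drop at $(i,t)$ requires $y^i_{t-1}\ge1/2$, and then $U_{t+1}\ge\epsilon\pi_i/2$. Hence $U_0>0$ implies $E[x]>0$. For the Bernoulli map this forces $\rho>0$, and (6) applies.

## IV. Extremal orbits

We prove Theorem 2 by constructing an orbit with one finite burst of drops per period. Fix $\epsilon_0$ in the interior of $I$. Throughout this section $\tau\to\infty$, $\delta\asymp\tau^{-3}$ and $\epsilon=\epsilon_0+O(1/\tau)$.

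### A. Slow modes

Let $\gamma(\eta)$ be the Perron eigenvalue of $G(e^{-\eta})$ and $\psi^*$ its left eigenvector. Continue $\gamma,\psi,\psi^*$ analytically near zero, with $\psi(0)=(1,\dots,1)$, $\psi^*(0)=\pi$ and $\psi^*\psi=1$. Then $\gamma'(0)=-\bar k$. Also $\gamma''(0)\ge\bar k^2$, because $|\gamma|\le1$ on the imaginary axis.

The equation $a\beta e^{-s}+a\epsilon\gamma(\Phi)=1$ defines an analytic function

$$\Phi(s)=\lambda\delta-vs+Ds^2+O(|s|^3+\delta|s|+\delta^2),\tag{7}$$

where $\lambda=1/(\epsilon\bar k)$ and $D=\lambda[\beta+\epsilon\gamma''(0)v^2]/2>0$.

A *site* is a triple $z=(i,n,\sigma)$ with $n\equiv p_i\pmod m$. It represents node $i$ at time $t=n\tau+\sigma$. Put

$$u=\sigma-vn,\quad L=m(\tau+v),\quad X=\frac uL,\quad\vartheta=\frac{4\pi^2Dn}{L^2},\quad|z|=1+|u|+|n|^{1/2}.$$

Each pair $(i,t)$ has exactly one representative with $-\frac12\le X<\frac12$, and we always use that one.

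Let $\omega_l=2\pi l/L$ for $|l|\le\theta\tau$, where $\theta>0$ is small and fixed. The equation $\tau s=\Phi(s)+2\pi{\rm i}l/m$ has a unique small root $s_l$. With $\Psi_l=\Phi(s_l)+vs_l$, Eq. (7) gives

$$s_l={\rm i}\omega_l+\frac{\Psi_l}{\tau+v},\qquad\Psi_l=\lambda\delta-D\omega_l^2+O(|\omega_l|^3+\delta|\omega_l|+\delta^2).\tag{8}$$

The modes $\chi_l(z)=\psi_i(\Phi(s_l))\,e^{s_lu+\Psi_ln}$ solve $\chi=aP\chi$. A time shift by $T$ multiplies $\chi_l$ by $e^{s_lT}$.

Let $B$ be a fixed, nonempty, finite set of sites, and put $\mu=\sum_{(i,n,\sigma)\in B}\pi_i$. The response to drops on $B$ is $Y=\sum_{q\ge1}a^{q-1}P^q\mathbf 1_B\ge0$. Appendix A shows that, for $t\ge K\tau$,

$$Y=\sum_lc_l\chi_l+O(e^{-ct/\tau}),\qquad c_0\sim\frac{\lambda\mu}{\tau},\qquad c_l=c_0[1+O(|\omega_l|)].\tag{9}$$

The $c_l$ are continuous in $(\delta,\epsilon)$, and $c_{-l}=\bar c_l$.

Define the periodic heat kernel

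$$\Theta(X,\vartheta)=\sum_{l\in\mathbb Z}e^{2\pi{\rm i}lX-l^2\vartheta}\ \ge\ \sqrt{\pi/\vartheta}\;e^{-\pi^2X^2/\vartheta}\qquad(\vartheta>0),$$

with $\Theta=0$ for $\vartheta\le0$. The inequality follows from Poisson summation.

For $K\le n=O(\tau^2)$, Eq. (8) shows that the $l$th term in (9) differs from the $l$th term of $c_0\Theta$ by $O(\tau^{-1}e^{-D\omega_l^2n/2}[|\omega_l|+|\omega_l|^3n+\tau^{-1}])$. Summing over $l$ gives

$$Y=c_0\Theta(X,\vartheta)+O(1/n).\tag{10}$$

### B. A periodic solution

Set $T=\lfloor m^2\tau^3/(2\pi^2D(\epsilon_0))\rfloor$. Then

$$q_l:=e^{s_lT}=e^{-2l^2+2\pi{\rm i}lT/L}+o(1),\qquad |q_l|\le e^{-cl^2}\quad(l\ne0).$$

Define

$$x_t=-\sum_{k\in\mathbb Z}\bigl(Y-\mathbf 1_{k\ge1}\,c_0\chi_0\bigr)_{t+kT}-\frac{q_0}{1-q_0}\,c_0(\chi_0)_t .$$

The series converges by (9). Its sum has period $T$ and solves the linear equation $x=P(ax-\mathbf 1_{B+T\mathbb Z})$. On the period $-0.6T\le t<0.4T$,

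$$h:=\frac1a-x=R+Y+O(e^{-c\tau^2}),\qquad R=\frac1a+\sum_lb_l\chi_l,\qquad b_l=\frac{c_lq_l}{1-q_l}.\tag{11}$$

Suppose that $h<0$ on $B$ and $h>0$ elsewhere in this period. Then $x$ is an orbit of (1). Indeed, $x=1-O(1/\tau)$ lies in $(0,1/a)$ before the burst. Forward induction then gives $0\le x<1$ and $f(x)=ax-\mathbf 1_{B+T\mathbb Z}$.

For a given real number $Q_0$, we tune $\delta$ and $\epsilon$ so that

$$\frac1a+\sum_lb_l=Q_0\delta,\qquad\sum_lb_ls_l=0.\tag{12}$$

Let $\delta$ range over $[\mu/2T,\,2\mu/T]$. Since $|d(T/L)/d\epsilon|\asymp\tau$, there is an $\epsilon$-interval within $O(1/\tau)$ of $\epsilon_0$ on which $T/L$ runs through $[\frac14,\frac34]$ modulo one. On this rectangle the left sides of (12) are real and continuous. Uniformly,

$$\frac1a+\sum_lb_l=1-\frac{\mu}{\delta T}+o(1),$$

$$\tau^2\sum_lb_ls_l=-\frac{4\pi\lambda\mu}{m}\sum_{l\ge1}\frac{l\,e^{-2l^2}\sin(2\pi lT/L)}{|1-e^{-2l^2+2\pi{\rm i}lT/L}|^2}+o(1).$$

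The last sum equals $\sin(2\pi T/L)$ times a factor greater than $0.1$. This follows from $|\sin l\phi|\le l|\sin\phi|$, since the term $l=1$ contributes more than $0.104$ to the factor and all others less than $0.002$.

The Poincaré–Miranda theorem (the two-dimensional intermediate value theorem) now gives a solution of (12). It satisfies $\delta T\to\mu$ and $T/L\to\frac12$ modulo one.

### C. The profile and the burst

On the large scale, Eqs. (8), (11) and (12) give the uniform limit

$$\frac R{c_0}\to F(X,\vartheta)=-\frac\vartheta2+\sum_{l\ge1}\kappa_l\bigl(e^{-l^2\vartheta}\cos2\pi lX-1\bigr),\qquad\kappa_l=\frac{2(-1)^le^{-2l^2}}{1-(-1)^le^{-2l^2}}.\tag{13}$$

The term $-\vartheta/2$ comes from $l=0$. Over the period, $\vartheta$ covers $[-1.2,0.8]$ up to $o(1)$. Appendix B proves that $F+\Theta>0$ on this range, except at the origin.

On the small scale, define $A_i,A_i'$ by $\psi_i(-vs+Ds^2)=1+A_is+A_i's^2+O(s^3)$. Taylor expansion gives

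$$\chi_l=1+s_l(u+A_i)+s_l^2\bigl(\tfrac12u^2+Dn+A_iu+A_i'\bigr)+\lambda\delta\,(n+\psi_i'(0))+\cdots.$$

For $|z|\le\alpha\tau$ with $\alpha$ small, the remainder is $O((|s_l|+\sqrt\delta)^3|z|^3e^{K\alpha l^2})$. Moreover $b_0=O(1)$, and $b_l=O(e^{-cl^2}/\tau)$ for $l\neq0$. Using (12), we obtain

$$R/\delta=Q(z)+o(|z|^2)+O(|z|^3/\tau),\tag{14}$$

$$Q(z)=Q_0+\kappa\bigl(\tfrac12u^2+Dn+A_iu+A_i'\bigr)-\lambda\,(n+\psi_i'(0)).$$

All coefficients of $Q$, including $v$, are evaluated at $\epsilon_0$, and

$$\kappa=\lim\delta^{-1}\sum_lb_ls_l^2=-\frac{2\lambda}D\sum_{l\ge1}l^2\kappa_l=(0.47\ldots)\frac\lambda D .$$

Thus $0<\kappa D<\lambda$. The function $Q$ does not depend on $B$, so we can use it to choose $B$.

Pick $Q_0$ so that $Q$ vanishes at no site; this excludes countably many values. Order the sites causally, by the steps $(i,n,\sigma)\to(i,n,\sigma+1)$ and $(j,n,\sigma)\to(i,n+k_e,\sigma)$. **Let $B$ be the set of minimal elements of $\Pi=\{Q<0\}$.**

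The set $\Pi$ is nonempty. On it, $n$ is bounded below and $u^2\le K(1+|n|)$. Hence each point of $\Pi$ has finitely many predecessors in $\Pi$, and lies above or in $B$. Also $\sigma\to\infty$ as $n\to\infty$ in $\Pi$, and directed paths exist with every sufficiently large allowed length. So all but finitely many points of $\Pi$ lie above any given site. Therefore $B$ is finite and nonempty.

### D. The sign of $h$

We treat three regions, with $K_1$ large and $\alpha$ small, both fixed before $\tau\to\infty$.

*Region $|z|\le K_1$.* If $Q(z)>0$, then $h>0$ by (14). If $z\in\Pi\setminus B$, a causal path leads from $B$ to $z$, so $Y(z)\ge c$ and $h>0$.

If $z\in B$, there is no such path. Only paths to other representatives of the same pair $(i,t)$ contribute to $Y(z)$. They have boundedly many edge steps and at least $\tau/2$ local steps, so $Y(z)=O(e^{-c\tau})$. Hence $h=\delta[Q(z)+o(1)]<0$.

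*Region $K_1\le|z|\le\alpha\tau$.* The leading part of $Q$ is $\kappa u^2/2-(\lambda-\kappa D)n$. Outside the parabola $u^2\le4\lambda n/\kappa$ it exceeds $c|z|^2$, so $h\ge c\delta$ by (14).

Inside the parabola, $R\ge-K\delta n\ge-K\alpha^3n^{-1/2}$, whereas (10) gives $Y\ge cn^{-1/2}$. So $h>0$ for small $\alpha$.

*Region $|z|\ge\alpha\tau$.* Here $(X,\vartheta)$ stays away from the origin. For $\vartheta$ below a small positive constant, $F\ge c$ and $Y\ge0$. For larger $\vartheta$, Eqs. (10) and (13) give $h/c_0\to F+\Theta\ge c$ uniformly. Again $h>0$.

Thus $x$ is a periodic orbit of the Bernoulli network.

### E. Correlations

Over one period, (10) gives $\sum_tY^2=O(\tau)$, while $R=O(1/\tau)$. Hence $\langle h^2\rangle=O(\tau^{-2})$. Also $\rho\sim\mu/T\sim\delta$, so (6) gives $\Sigma_i\asymp1/\tau$.

By (3), the means and the standard deviations of any two nodes differ by $O(\tau^{-3/2})$. In particular $\Sigma_i/\Sigma_j\to1$. Writing $\tilde x$ for the centered signals, we have

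$$2[1-C_{ij}(\nu\tau)]=\Sigma_i^{-2}\Bigl\langle\bigl(\tilde x^i_t-\tfrac{\Sigma_i}{\Sigma_j}\tilde x^j_{t-\nu\tau}\bigr)^2\Bigr\rangle.\tag{15}$$

*(a)* At a fixed site, $\tilde x\to-Y_\infty$, where $Y_\infty$ is the response to $B$ on the lattice of sites at $a=1$, $\epsilon=\epsilon_0$. Its generating function is the vector

$$\hat Y=\sum_{n,\sigma}Y_\infty\,e^{-\eta n}\zeta^\sigma=\sum_{q\ge1}\bigl[\beta\zeta+\epsilon_0G(e^{-\eta})\bigr]^q\hat B,$$

where $\hat B\ge0$ is the generating function of $\mathbf 1_B$. For $\eta>0$, let $\zeta$ increase to $(1-\epsilon_0\gamma(\eta))/\beta$. By the Perron–Frobenius theorem, the direction of $\hat Y$ tends to $\psi(\eta)$.

If $Y_\infty(i,n,\sigma)=Y_\infty(j,n-\nu,\sigma)$ held everywhere, we would have $\hat Y_i=e^{-\nu\eta}\hat Y_j$, and $\nu$ would be degenerate. So the two values differ at some fixed site. That site alone contributes at least $c\tau^2/T\asymp\delta^{1/3}$ to (15).

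*(b)* If $\nu$ is not allowed, the representative of $(j,t-\nu\tau)$ has the same $\vartheta$ as that of $(i,t)$, up to $o(1)$. Its $X$ is shifted by $d/m+o(1)$ modulo one, with $d\not\equiv0\pmod m$.

Since $\kappa_1\ne0$, the profile $F$ is not invariant under this shift. For $\vartheta<0$ the signal is given by $F$ alone. The difference in (15) therefore exceeds $c/\tau$ on a positive fraction of the period, and $1-C_{ij}\ge c$. ∎

## V. Independence for $\tau\to\infty$

We prove Theorem 3. Arrange the values $x^i_{n'\tau+\sigma}$ in rows $n'$ and columns $0\le\sigma<\tau$. Rows $-k_{\max}\le n'<0$ hold the history; denote their entries in column $\sigma$ by $V_\sigma$. Let $Z_\sigma$ collect the entries in rows $0\le n'\le n+|\nu|$. In this section constants may depend on $a$, $\epsilon$ and $n$.

For $\sigma\ge1$, Eq. (1) is a recursion $Z_\sigma=\Xi(Z_{\sigma-1},V_\sigma)$ that does not involve $\tau$. It acts separately on the $m$ classes defined by $n'-p_i \bmod m$. Let $Z'$ solve the same recursion from $Z_0'=0$. The classes of $Z'$ use disjoint history values and are independent. The two entries in the theorem belong to different classes.

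Given the earlier columns, each entry of $Z'_\sigma$ is a fixed nonzero linear form in $V_\sigma$ plus one of boundedly many constants. The constant depends on the pattern of drops. Each entry therefore has conditional density at most $K$, and variance at least $c$. It remains to show that $Z_\sigma-Z'_\sigma\to0$ in probability as $\sigma\to\infty$, whatever $Z_0$ is.

Removing all drops gives a linear recursion with nonnegative coefficients that dominates the true one. Its matrix is triangular with diagonal $a\beta<1$, so its powers are $O(e^{-cq})$.

Consider a run of $r$ columns in which all history entries lie below a small fixed constant. After a bounded initial part of the run, all entries of $Z$ and $Z'$ are below $1/2$, and neither drops. At the end $\sigma_*$ of the first such run, $|Z-Z'|\le Ke^{-cr}$. The stopping time $\sigma_*$ is almost surely finite, and its law does not depend on $\tau$.

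While the drops of $Z$ and $Z'$ agree, their difference in column $\sigma_*+q$ is at most $Ke^{-c(r+q)}$. A first disagreement in that column requires an entry of $Z'$ within this distance of $1/a$. By the density bound, the probability of any disagreement is at most $Ke^{-cr}$. Letting $\sigma\to\infty$ and then $r\to\infty$ completes the proof. ∎

## VI. Concluding remarks

The GCD rule does not need a synchronized solution. For sawtooth maps it follows from the balance between slow rises and rare drops. The GCD selects the pairs whose mismatch is controlled by this balance, and diffusive spreading of the drops sets the exponent $1/3$.

The sharpness proved here is a worst-case statement, attained on periodic orbits with $\tau\asymp\delta^{-1/3}$. Whether typical chaotic orbits attain the same exponent is open. Theorem 3 concerns a fixed number of delay intervals rather than infinite time averages. The constants are not optimized, and the Lang–Kobayashi equations simulated in [1] lie outside our class.

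## Appendix A: the mode expansion

Put $M(s,\eta)=1-a\beta e^{-s}-a\epsilon G(e^{-\eta})$. For $t\ge1$, the kernel of $\sum_{q\ge1}a^{q-1}P^q$ is

$$\Gamma(t)=\frac1{2\pi{\rm i}a}\int e^{st}M(s,\tau s)^{-1}\,ds,$$

integrated along ${\rm Re}\,s=1/\tau$, $|{\rm Im}\,s|\le\pi$. The integrand has period $2\pi{\rm i}$.

For $a=1$, ${\rm Re}\,s=0$ and ${\rm Re}\,\eta\ge0$, the matrix $M$ is singular only if $e^{-s}=1$ and $G(e^{-\eta})$ has eigenvalue one. Considering a component of maximal modulus shows that the eigenvector has constant modulus. It also shows that $e^{-\eta k_e}$ is the ratio of its components across each edge. Multiplying around loops gives $\eta\in(2\pi{\rm i}/m)\mathbb Z$.

Shifting $\eta$ by $2\pi{\rm i}l/m$ multiplies $(M^{-1})_{ij}$ by $e^{-2\pi{\rm i}l(p_i-p_j)/m}$. Near $(0,0)$, simplicity of the Perron eigenvalue gives

$$M^{-1}=\frac{\mathcal A(s)}{\eta-\Phi(s)}+\text{analytic},\qquad\mathcal A(s)=\frac{\psi\psi^*}{-a\epsilon\gamma'}\bigg|_{\eta=\Phi(s)}.$$

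Away from these singular points, compactness bounds $M(s,\tau s)^{-1}$ in the strip $-2c\le{\rm Re}\,\tau s\le1$, for small $c$ and large $\tau$. By (8), all poles in this strip are among the $s_l$ with $|l|\le\theta\tau$, once $c$ is small enough. Throughout the strip,

$$\|M^{-1}\|\le K+K\sum_l\frac{\mathbf 1\{|s-s_l|\le1/\tau\}}{\tau|s-s_l|}.$$

Integrate this bound along the line ${\rm Re}\,\tau s=-c'$ and average over $c'\in[c,2c]$. Each of the $O(\tau)$ poles contributes $O(1/\tau)$. Hence some line free of poles carries an integral of size $O(1)$.

Moving the contour to that line gives the residues and an error $O(e^{-ct/\tau})$. Each root $s_l$ to the left of the line has a residue $O(\tau^{-1}e^{-ct/\tau})$, so these roots may be included in the sum as well. Summing over $B$ gives (9), with

$$c_l=\frac{\sum_{(j,n,\sigma)\in B}\psi_j^*(\Phi(s_l))\,e^{-\Phi(s_l)n-s_l\sigma}}{-a^2\epsilon\,\gamma'(\Phi(s_l))\,[\tau-\Phi'(s_l)]}.$$

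## Appendix B: positivity of the profile

We have $\kappa_1=-0.23840\ldots$ and $|\kappa_l|\le2.001\,e^{-2l^2}$ for $l\ge2$. The odd coefficients are negative and the even ones positive. Put $w=1-\cos2\pi X$. Then $1-\cos2\pi lX\le l^2w$, and $w\ge8X^2$ for $|X|\le\frac12$.

For $\vartheta=-r$ with $0\le r\le1.2$,

$$F\ge\frac r2-\sum_{l\ \rm odd}|\kappa_l|(e^{l^2r}-1)+w\Bigl(|\kappa_1|e^r-\sum_{l\ \rm even}l^2\kappa_le^{l^2r}\Bigr)\ge0.03\,r+0.13\,w.$$

Here convexity bounds the odd sum by $0.463\,r$, and the even sum is at most $0.099\,e^r$.

For $0<\vartheta\le0.8$, we use $1-e^{-\vartheta}\ge0.688\,\vartheta$, $e^{-\vartheta}\ge0.449$ and $\sum_{l\ \rm even}l^2\kappa_l<0.0027$. They give

$$F\ge-\frac\vartheta2+|\kappa_1|(1-e^{-\vartheta}+e^{-\vartheta}w)-0.0027(\vartheta+w)\ge-0.34\,\vartheta+0.83\,X^2.$$

With $\zeta=X^2/\vartheta$, the lower bound on $\Theta$ then yields

$$\frac{F+\Theta}\vartheta\ge-0.34+0.83\,\zeta+2.47\,e^{-\pi^2\zeta}\ge-0.34+\frac{0.83}{\pi^2}\Bigl(1+\ln\frac{2.47\,\pi^2}{0.83}\Bigr)>0.02.$$

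Hence $F+\Theta>0$ except at the origin. By continuity, this persists on a slightly larger range of $\vartheta$.
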